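\documentclass{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{xcolor}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=teal,citecolor=teal,urlcolor=teal]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}[thm]{Claim}

\DeclareMathOperator{\cov}{cov}

\title{A short proof of the covering theorem for complete $r$-partite hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call an edge-coloring {\em spanning} if each vertex lies in an edge of each color. Hawranick and Luo, completing work of Gy\'arf\'as and Kir\'aly, showed that for $k \geq 2r \geq 6$, a complete $r$-partite $r$-uniform hypergraph with a spanning $k$-coloring can be covered by $k-r+1$ monochromatic components. We give a proof of less than a page which treats all $r \geq 3$ at once and applies whenever $k \geq r+3$. Two short additions handle $k=r+1$ and $k=r+2$, so we obtain the whole conjecture of Gy\'arf\'as and Kir\'aly.
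\end{abstract}

\section{Introduction}

For a hypergraph $H$, let $\tau(H)$ be the least number of vertices meeting all edges, and let $\nu(H)$ be the greatest number of pairwise disjoint edges. If $H$ is $r$-uniform, the vertices of a largest matching show that $\tau(H) \leq r\nu(H)$. Ryser proposed an improvement for partite hypergraphs.

\begin{conj}[Ryser, see Henderson~\cite{Henderson}]\label{conj:ryser}
Every $r$-partite $r$-uniform hypergraph $H$ satisfies $\tau(H) \leq (r-1)\nu(H)$.
\end{conj}

This holds for $r=2$ by K\H{o}nig's theorem and for $r=3$ by a theorem of Aharoni~\cite{Aharoni}. Gy\'arf\'as~\cite{Gyarfas} recast the case $\nu(H)=1$ as the assertion that $r-1$ monochromatic components cover the vertices of any $r$-edge-colored complete graph. That case is known for $r \leq 5$, while a recent preprint~\cite{OpenAI} announces counterexamples to it for certain large $r$. The survey~\cite{survey} describes many related problems. One of them is the conjecture of Gy\'arf\'as and Lehel that $2r-2$ components suffice for complete bipartite graphs, which Chen, Fujita, Gy\'arf\'as, Lehel, and T\'oth~\cite{CFGLT} verified for $r \leq 5$.

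More is known when the edges have at least three vertices. In an edge-colored hypergraph, the {\em components of color $j$} are the classes of the finest partition of the vertex set in which each edge of color $j$ lies inside one class. A {\em monochromatic component} is a component of some color. Kir\'aly~\cite{Kiraly} showed that for $r \geq 3$, every $k$-edge-colored complete $r$-uniform hypergraph is covered by $\lceil k/r \rceil$ monochromatic components, and that this is best possible.

\subsection{Spanning colorings and the new proof}

The {\em complete $r$-partite $r$-uniform} hypergraph with disjoint nonempty parts $V_1, \ldots, V_r$ has as its edges all sets consisting of one vertex from each part. A coloring of its edges with $k$ colors is {\bf spanning} if each vertex lies in edges of all $k$ colors. Let $\cov(r,k)$ be the largest number of monochromatic components needed to cover the vertices, taken over all such hypergraphs and all their spanning $k$-colorings.

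\begin{conj}[Gy\'arf\'as, Kir\'aly~\cite{GK}]\label{GKconj}
If $r \geq 3$ and $t \geq 1$, then $\cov(r,r+t) = t+1$.
\end{conj}

Gy\'arf\'as and Kir\'aly proved that $t+1 \leq \cov(r,r+t) \leq t+2$, and they confirmed the conjecture for $t \leq r-1$. Hawranick and Luo settled the rest.

\begin{thm}[Hawranick, Luo~\cite{HL}]\label{HLthm}
If $t \geq r \geq 3$, then $\cov(r,r+t) = t+1$.
\end{thm}

Their proof encodes vertices as vectors and estimates Hamming distances between them. It then splits into an argument for $r=3$ and a different, considerably longer one for $r \geq 4$. We give a single argument for the following statement, which contains Theorem~\ref{HLthm}.

\begin{thm}\label{main}
If $r \geq 3$ and $t \geq 3$, then $\cov(r,r+t) = t+1$.
\end{thm}

The main point is Claim~\ref{triple}, which reduces the problem, for every $r$, to one about two colors and three parts. For $r=3$ this claim is~\cite[Claim 2.6]{HL}. We prove it for all $r$ using a device from~\cite[Section 2.2]{GK}: complete a set to an edge so that each added vertex rules out one color. Our concluding step uses the same six-vertex configuration as the case $r=3$ of~\cite{HL}, but starts it by a greedy choice. As a result, neither the distance estimates nor the separate argument for $r \geq 4$ is needed. The lower bound is due to Gy\'arf\'as and Kir\'aly, and we include their construction with a short verification.

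In Section~\ref{sec:small}, which is not needed for Theorem~\ref{main}, we treat the two remaining values of $t$. This gives a proof of all of Conjecture~\ref{GKconj}, including the case $t=r-1$, which is the hardest one in~\cite{GK}.

\begin{thm}[Gy\'arf\'as, Kir\'aly~\cite{GK}]\label{small}
If $r \geq 3$ and $t \in \{1,2\}$, then $\cov(r,r+t) = t+1$.
\end{thm}

\medskip
{\bf Notation.} Throughout, $H$ is a complete $r$-partite $r$-uniform hypergraph with parts $V_1, \ldots, V_r$, where $r \geq 3$, and its edges have a spanning coloring with colors $1, \ldots, r+t$. We write $C_j(v)$ for the component of color $j$ containing $v$. The components of color $1$ are called {\em rows} and those of color $2$ are called {\em columns}, so each vertex lies in exactly one row and one column. A set of vertices is {\em scattered} if no two of them share a row or a column.

\section{Proof of Theorem~\ref{main}}\label{sec:main}

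\subsection{The upper bound}

Assume that $V(H)$ has no cover by $t+1$ or fewer monochromatic components. The three claims below hold for every $t \geq 1$.

\begin{claim}\label{meets}
Each color has at least $t+2$ components, and each component meets every part.
\end{claim}

\begin{proof}
The components of one color cover $V(H)$. Each contains an edge, as the coloring is spanning.
\end{proof}

\begin{claim}\label{triple}
No scattered triple meets three parts.
\end{claim}

\begin{proof}
Suppose $T$ is such a triple. In each of the $t+1$ colors $r, \ldots, r+t$, at most one component contains two or more vertices of $T$. We get a contradiction by showing that these components cover $V(H)$.

Given a vertex $v$, choose two vertices $a,b \in T$ outside the part of $v$. Taking one vertex from each of the other $r-3$ parts, Claim~\ref{meets} lets us form an edge
\[
e = \{v,a,b\} \cup \{w_j : 3 \leq j \leq r-1\} \qquad \text{with } w_j \notin C_j(v) \text{ for each } j.
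\]
The pair $a,b$ prevents $e$ from having color $1$ or $2$, and the pair $v,w_j$ prevents it from having color $j$. So the color of $e$ is one of $r, \ldots, r+t$, and the component of that color containing $v$ also contains $a$ and $b$.
\end{proof}

\begin{claim}\label{force}
Let $\{a,a',b\}$ be a scattered triple with $a,a'$ in one part and $b$ in another, and let $c$ belong to a third part. If the row of $c$ misses $\{a,a',b\}$, then $c$ is in the column of $b$. The same holds with rows and columns exchanged.
\end{claim}

\begin{proof}
The column of $c$ misses one of $a,a'$, say $a$. If it also missed $b$, then $\{a,b,c\}$ would violate Claim~\ref{triple}. The second statement is symmetric.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{main}]
As $t \geq 3$, there are at least five rows and five columns, and no two rows and two columns cover $V(H)$. So we can choose a scattered triple greedily. We may assume that it meets two parts. Indeed, if it lies in one part, take a vertex of another part in a fourth row; this vertex shares a column with at most one member of the triple, and so forms a scattered triple with two of them.

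By Claim~\ref{triple} the triple meets exactly two parts. Number the parts, rows, and columns so that it consists of $a,a' \in V_1$ and $b \in V_2$ in positions $(1,1)$, $(2,2)$, and $(3,3)$, as in Figure~\ref{fig:grid}. By Claim~\ref{meets}, there are $c \in V_3$ in row $4$, $c' \in V_3$ in column $4$, and $b' \in V_2$ in row $5$. Claim~\ref{force} places $c$ at $(4,3)$ and $c'$ at $(3,4)$. Hence $\{a,a',c\}$ and $\{a,a',c'\}$ are both scattered. Applied to the first triple, Claim~\ref{force} puts $b'$ in column $3$. Applied to the second, it puts $b'$ in column $4$. This is a contradiction.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tabular}{c||c|c|c|c|}
 & $1$ & $2$ & $3$ & $4$ \\ \hline\hline
$1$ & $a$ & & & \\ \hline
$2$ & & $a'$ & & \\ \hline
$3$ & & & $b$ & $c'$ \\ \hline
$4$ & & & $c$ & \\ \hline
$5$ & & & $b'$? & $b'$? \\ \hline
\end{tabular}
\caption{Rows and columns of $a,a' \in V_1$, $b,b' \in V_2$, and $c,c' \in V_3$.}
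\label{fig:grid}
\end{figure}

\subsection{The lower bound}\label{sec:lower}

The following is~\cite[Construction 1]{GK} in different notation. Let $t \geq 1$ and $k=r+t$. Take $V_1$ to be the family of $t$-subsets of $[k]=\{1,\ldots,k\}$, and for $2 \leq i \leq r$ put $V_i = \{(S,j,i) : S \in V_1,\ j \in S\}$. Give $S \in V_1$ the {\em label} $S$, and give $(S,j,i)$ the label $\{j\}$. Whenever $j \in S$, call the edge $\{S, (S,j,2), \ldots, (S,j,r)\}$ {\em special} and color it $j$. Every other edge receives the least color absent from the labels of its vertices. Such a color exists, since these labels contain at most $t+r-1 = k-1$ colors.

Consider a vertex $v$ and a color $j$. If $j$ is not in the label of $v$, then $v$ lies in an edge whose labels partition $[k] \setminus \{j\}$. This edge is not special, so it has color $j$. If $j$ is in the label of $v$, then $v$ lies in exactly one edge of color $j$, and that edge is special. Thus the coloring is spanning, and each special edge is a component by itself.

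It follows that for each monochromatic component $C$, some color $j_C$ belongs to no set $S \in C \cap V_1$. If $C$ is a special edge, take any color outside its unique $t$-set; otherwise take the color of $C$. Given at most $t$ components, a $t$-set containing all of their colors $j_C$ lies in none of them. Hence $\cov(r,r+t) \geq t+1$, and Theorem~\ref{main} is proved. \qed

\section{Proof of Theorem~\ref{small}}\label{sec:small}

Section~\ref{sec:lower} gives the lower bound. For the upper bound, assume again that $V(H)$ has no cover by $t+1$ or fewer monochromatic components, so that Claims~\ref{meets}--\ref{force} apply.

\subsection{The case $t=2$}

Regard each vertex of $H$ as an edge joining its row to its column. The resulting bipartite multigraph has no vertex cover of size at most $3$. By K\H{o}nig's theorem (in a bipartite graph, $\tau=\nu$), it has a matching of size $3$, which is a scattered triple. There are at least four rows and four columns. So, as in Section~\ref{sec:main}, we may assume that the triple consists of vertices of $V_1$ at $(1,1)$ and $(2,2)$ and a vertex of $V_2$ at $(3,3)$.

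Say that the position $(x,y)$ has {\em type} $i$ if some vertex of $V_i$ lies in row $x$ and column $y$; a position may have several types. Each line below follows from Claims~\ref{meets} and~\ref{force}, applied to the one row and the one column among the first four that its three positions leave unused:
\[
\begin{array}{lcl}
(1,1),(2,2) \text{ of type } 1 \text{ and } (3,3) \text{ of type } 2 & \Longrightarrow & (4,3),(3,4) \text{ of type } 3,\\
(4,3),(3,4) \text{ of type } 3 \text{ and } (1,1) \text{ of type } 1 & \Longrightarrow & (2,1),(1,2) \text{ of type } 2,\\
(2,1),(1,2) \text{ of type } 2 \text{ and } (3,4) \text{ of type } 3 & \Longrightarrow & (4,4),(3,3) \text{ of type } 1,\\
(4,4),(3,3) \text{ of type } 1 \text{ and } (1,2) \text{ of type } 2 & \Longrightarrow & (2,2),(1,1) \text{ of type } 3.
\end{array}
\]
Now $(4,4)$, $(3,3)$, and $(1,1)$ have types $1$, $2$, and $3$ respectively, contrary to Claim~\ref{triple}. \qed

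\subsection{The case $t=1$}

A color {\em splits} two vertices if they lie in different components of that color. As observed in~\cite{GK}, at most two colors split a pair $u,v$ from different parts. Indeed, if three did, say $r-1$, $r$, and $r+1$, then Claim~\ref{meets} would give an edge $\{u,v,w_1,\ldots,w_{r-2}\}$ with $w_j \notin C_j(v)$ for each $j$, and this edge could have no color.

Choose $a \in V_1$, $b \in V_2$, and $c \in V_3$ in distinct rows. Each of the three pairs among them is split by at most one color other than $1$, and a color that splits one pair splits at least two. So at most one color other than $1$ splits any of the pairs. Hence in at least $r-1 \geq 2$ colors, a single component contains $a$, $b$, and $c$. Take two such colors and a vertex $v$ outside the two corresponding components. Two of $a,b,c$ lie outside the part of $v$, and one of these two lies outside the row of $v$. That vertex and $v$ are split by three colors, a contradiction. \qed

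\end{document}
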